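\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\jp}{j_\varphi}
\newcommand{\jf}{j_\psi}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{On-Shell Gravitational Corrections to Masses, Yukawa and $\varphi^4$ Interactions\\ in General Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the gauge independent one-loop corrections of Einstein gravity to the running of the scalar potential, the masses and the Yukawa couplings of an arbitrary renormalizable gauge theory, including all powers of the gravitational coupling $\kappa$ and the cosmological constant. In a flat vacuum, gravity adds $\kappa^2m^4/16\pi^2$ times $0$, $1$ and $10/3$ to the running of the squared mass of a particle of spin $0$, $\frac12$ and $1$, and graviton loops never make a Yukawa coupling decrease with the scale. Field redefinitions cannot remove these terms. We also give the resulting $\beta$ functions of the Standard Model.
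\end{abstract}
\maketitle

\section{Introduction}

General relativity coupled to matter requires new counterterms already at one loop \cite{tHV,DvN}, yet below the Planck scale it is a predictive effective field theory \cite{Donoghue}. One can therefore ask how gravitons change the renormalization group flow of matter couplings, as Robinson and Wilczek did for gauge couplings \cite{RW}. Rodigast and Schuster \cite{RS} studied a real scalar and a Dirac fermion with Yukawa coupling $g$ and quartic coupling $\lambda$. In de Donder gauge they found
\begin{equation}\label{eq:RS}
16\pi^2\beta_g=-\kappa^2\bigl(m_\psi^2-\tfrac12m_\varphi^2\bigr)g\,,\qquad
16\pi^2\beta_\lambda=-4\kappa^2m_\varphi^2\lambda\,,
\end{equation}
where $\kappa^2=32\pi G_{\rm Newton}$, and no correction to either mass. They noted that negative terms favor asymptotic freedom, and they asked whether the result for the masses depends on the gauge.

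The scalar sector was then reconsidered with the Vilkovisky-DeWitt action \cite{VD}. Anber, Donoghue and El-Houssieny \cite{ADE} stressed that gravitational divergences must be analyzed together with operators of higher dimension. Gonzalez-Martin and Martin \cite{GM1} showed that \eqref{eq:RS} is gauge dependent and can be moved into other operators by field redefinitions. What survives all such redefinitions is the divergence evaluated on the equations of motion. It determines the running of the essential couplings in Weinberg's sense \cite{Weinberg,FFO}.

This divergence is known in special cases. For gravity with scalars alone it follows from \cite{BKK}, and the leading logarithms in the mass of a scalar without self-interaction have recently been obtained through three loops \cite{LL}. Two four-point amplitudes of the model of \cite{RS} were studied at order $\kappa^2$ in \cite{GM2,GM3}. Matter of spin $0$, $\frac12$ and $1$ without gauge, Yukawa or quartic couplings was treated in \cite{Alonso}. The closest general result is that of Baratella et al.\ \cite{Baratella}, who renormalized massless gauge theories coupled to gravity for amplitudes with up to four legs. The running of masses, Yukawa and quartic couplings is proportional to dimensionful parameters and lies outside that analysis.

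Here we treat an arbitrary renormalizable gauge theory, with masses and a cosmological constant. The main result, Eq.~\eqref{eq:main}, contains all matter operators of order $\kappa^2$, with any number of legs. It also contains all one-loop terms of higher order in $\kappa$ that renormalize the potential, the scalar kinetic term or the fermion mass matrix. To our knowledge this formula, the Yukawa $\beta$ function \eqref{eq:Y}, the cosmological constant term \eqref{eq:Lambda} and the Standard Model equations \eqref{eq:SM} have not been given before.

\section{The setting}

We take $N_s$ real scalars, $N_f$ Majorana fermions and $N_v$ gauge fields with the Euclidean action $\int\!\sqrt g\,\L$,
\begin{equation}\label{eq:L}
\L=-\frac{2}{\kappa^2}R+\frac12(D_\mu\varphi)^2+V(\varphi)+\frac14F^A_{\mu\nu}F^A_{\mu\nu}+\frac12\bar\psi\bigl(\s D+M(\varphi)\bigr)\psi\,.
\end{equation}
The potential has degree at most four and may contain a constant. The mass matrix is $M=\cM P_L+\cM^\dagger P_R$, with $\cM$ symmetric and at most linear in $\varphi$, and $\tilde M$ is defined by $\gamma_\mu M=\tilde M\gamma_\mu$. The gauge couplings are included in the anti-Hermitian generators $T^A$ of the scalars and $t^A$ of the fermions, and in the structure constants $f^{ABC}$. The fermions may be chiral, provided the anomalies cancel. A field strength without index $A$ is contracted with the generators of the field on which it acts. Indices $i,j$ on $V$, $M$, $S$ and $W$ denote derivatives with respect to the scalars. We abbreviate
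\begin{gather}
K^A=T^A\varphi\,,\qquad S=\tfrac12\bar\psi M\psi\,,\qquad \Theta=(D\varphi)^2+4V+S\,,\nonumber\\
j^A_{\varphi\mu}=K^A\!\cdot\! D_\mu\varphi\,,\qquad j^A_{\psi\mu}=\tfrac12\bar\psi\gamma_\mu t^A\psi\,,\qquad J=\jp+\jf\,,\\
O_3=\bar\psi M\tilde MM\psi\,,\qquad O_D=\bar\psi M\gamma_\mu(D_\mu M)\psi\,.\nonumber
\end{gather}
The matter equations of motion and the trace of Einstein's equation are
\begin{equation}\label{eq:eom}
D^2\varphi_i=U_i\equiv V_i+S_i\,,\qquad(\s D+M)\psi=0\,,\qquad D_\mu F_{\mu\nu}=J_\nu\,,\qquad R=\tfrac{\kappa^2}{4}\Theta\,.
\end{equation}

We use minimal subtraction and write a dot for $16\pi^2\mu\,d/d\mu$. Let $I=1/[8\pi^2(4-d)]$ be the ultraviolet pole of $\int d^dk\,(2\pi)^{-d}k^{-4}$. A divergence $I\int c$ in the one-loop effective action gives $\dot\L=-2c$. Real bosons with operator $-D^2+X$ and $[D_\mu,D_\nu]=\Omega_{\mu\nu}$ contribute \cite{Vassilevich}
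\begin{equation}\label{eq:hk}
\dot\L=\tr\Bigl[\tfrac12\bigl(X-\tfrac16R\bigr)^2+\tfrac1{12}\Omega_{\mu\nu}\Omega_{\mu\nu}+\tfrac1{180}\bigl(R_{\mu\nu\rho\sigma}^2-R_{\mu\nu}^2\bigr)\Bigr].
\end{equation}
The one-loop pole is local and covariant. A change of gauge or of field variables alters it only by terms that vanish on the equations of motion \cite{gauge}. We write $\simeq$ for equality up to such terms and total derivatives, including the Gauss-Bonnet density.

We may thus choose a convenient gauge. As in \cite{expparam}, we expand the metric as $e^{2\sigma}g\,e^{\kappa h}$ with $h$ traceless, and impose $\nabla_\mu h_{\mu\nu}=0$. The matter fields are expanded as $\varphi+u$, $A+a$ and $e^{-3\sigma/2}(\psi+\chi)$, and we add the term $\frac12(D\!\cdot\! a^A+K^A\!\cdot u)^2$. The condition on $h$ is invariant under internal gauge transformations, so the two ghost determinants factorize. In flat space, with $n=k/|k|$ and $\theta_{\mu\nu}=\delta_{\mu\nu}-n_\mu n_\nu$, the graviton propagators are
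\begin{equation}
\langle h_{\mu\nu}h_{\rho\sigma}\rangle=\frac{P_{\mu\nu,\rho\sigma}}{k^2}\,,\quad
P_{\mu\nu,\rho\sigma}=\theta_{\mu(\rho}\theta_{\sigma)\nu}-\tfrac13\theta_{\mu\nu}\theta_{\rho\sigma}\,,\qquad
\langle\sigma\sigma\rangle=\frac{\zeta^2}{k^2}\,,\quad\zeta^2=-\frac{\kappa^2}{24}\,.
\end{equation}
The bosonic matter fluctuations have an operator $-D^2+X$ with
\begin{equation}\label{eq:X}
X_{uu}=V_{ij}+K^A_iK^A_j\,,\qquad
X_{aa}=R_{\mu\nu}\delta^{AB}+\delta_{\mu\nu}K^A\!\cdot\!K^B-2F^{AB}_{\mu\nu}\,,\qquad
X_{\rm ghost}=K^A\!\cdot\!K^B\,,
\end{equation}
where $F^{AB}=f^{ACB}F^C$, and an off-diagonal block $X_{ua}\propto D\varphi$. They mix with the fermions through $\bar\chi\,(M_iu_i+\s a^At^A)\psi$.

\section{Gravitational Corrections}

From now on we omit the flat-space renormalization. We compute the matter loops, the loops containing $h$ and those containing $\sigma$, and then collect the terms of higher order in $\kappa$.

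\emph{Matter loops.} These produce terms linear in the curvature, which are of order $\kappa^2$ on shell. By \eqref{eq:hk} and \eqref{eq:X}, the scalars give $-\frac R6(V_{ii}+K^2)$, where $K^2=K^A\!\cdot\!K^A$. The vectors and their ghosts give $\frac R3K^2$ each. The fermions give $-\frac12$ times \eqref{eq:hk} for the squared Dirac operator, in which $X=\frac R4+\tilde MM+\dots$, that is $-\frac R6\Tr\cM^\dagger\cM$. Hence
\begin{equation}\label{eq:W}
\dot\L_{\rm m}=-\tfrac16WR\simeq-\tfrac{\kappa^2}{24}W\Theta\,,\qquad W=V_{ii}+\Tr\cM^\dagger\cM-3K^2\,.
\end{equation}

\emph{Loops with one graviton.} At order $\kappa^2$ the background in these loops is flat, so graviton tadpoles vanish and the gravitational ghosts do not contribute. What remains is $-\frac12\langle\mathcal JG\mathcal J\rangle$, where $G$ is the matter propagator in the background and $\mathcal J$ is the source of the matter fluctuations that is linear in the graviton. A graviton of momentum $k$ shifts $D\to D+ik$ in $G$, and
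\begin{equation}
\begin{split}
\bigl[-(D+ik)^2+X\bigr]^{-1}&=\frac1{k^2}+\frac{2i\,n\!\cdot\!D}{|k|^3}+\frac{D^2-4(n\!\cdot\!D)^2-X}{k^4}+\dots\,,\\
\bigl[\s D+i\s k+M\bigr]^{-1}&=-\frac{i\s n}{|k|}+\frac{2\s n\,n\!\cdot\!D-\s D+\tilde M}{k^2}+\dots\,.
\end{split}
\end{equation}
In our gauge the bosonic sources have the form $\mathcal A-i|k|\mathcal B$, and the fermionic source term is $\bar\chi\eta$ with $\eta$ independent of $|k|$. The coefficient of $k^{-4}$ in the integrand gives
\begin{equation}\label{eq:master}
\dot\L=\bigl\langle\mathcal A^2+4\mathcal A\,n\!\cdot\!D\,\mathcal B+\mathcal B\bigl[D^2-4(n\!\cdot\!D)^2-X\bigr]\mathcal B
+\bar\eta\bigl(2\s n\,n\!\cdot\!D-\s D+\tilde M\bigr)\eta+2\bar\eta\,\s n\,v\mathcal B\bigr\rangle\,.
\end{equation}
The last term contains one boson-fermion vertex, with $v=M_i\psi$ for $u_i$ and $v=\gamma_\rho t^A\psi$ for $a^A_\rho$. Since $\mathcal A$, $\mathcal B$, $\eta$ and $\psi$ have dimensions $3$, $2$, $\frac52$ and $\frac32$, any other insertion exceeds dimension six and is finite. The brackets denote the sum over graviton polarizations and the average over $n$, for which $\langle n_\mu n_\nu\rangle=\frac14\delta_{\mu\nu}$ and $\langle n_\mu n_\nu n_\rho n_\sigma\rangle=\frac1{24}(\delta_{\mu\nu}\delta_{\rho\sigma}+\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho})$.

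Three further operators occur in intermediate steps,
\begin{equation}
Q=(F^A_{\mu\nu}K^A)^2\,,\qquad \mathcal T=f^{ABC}F^A_{\mu\nu}F^B_{\nu\rho}F^C_{\rho\mu}\,,\qquad O_F=\bar\psi M\gamma_{\mu\nu}F_{\mu\nu}\psi\,.
\end{equation}
Here $\gamma_{\mu\nu}$ and $\gamma_{\mu\nu\rho}$ are antisymmetrized products. Integrating by parts and using \eqref{eq:eom}, the Bianchi identity and $\s D^2=D^2+\frac12\gamma_{\mu\nu}F_{\mu\nu}-\frac R4$, one finds
\begin{subequations}\label{eq:id}
\begin{align}
Z\equiv D_\mu\varphi\cdot F_{\mu\nu}D_\nu\varphi&\simeq J\!\cdot\!\jp+\tfrac12Q\,,\label{id:a}\\
(D_{(\mu}D_{\nu)}\varphi)^2&\simeq U_i^2+Z+\tfrac14Q-R_{\mu\nu}D_\mu\varphi\!\cdot\!D_\nu\varphi\,,\label{id:b}\\
\mathcal C\equiv D_\mu F_{\nu\rho}D_\nu F_{\mu\rho}=\tfrac12(D_\mu F_{\nu\rho})^2&\simeq J^2-\mathcal T\,,\label{id:c}\\
D_\nu\bar\psi MD_\nu\psi\simeq\tfrac12\bar\psi(D^2M)\psi-\bar\psi MD^2\psi&\simeq U_iS_i-O_3+O_D+\tfrac12O_F-\tfrac12RS\,,\label{id:d}\\
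D_\nu\bar\psi\,\gamma_\lambda F_{\nu\lambda}\psi\simeq-J\!\cdot\!\jf\,,\qquad
D_\nu\bar\psi\,\gamma_{\nu\tau\lambda}F_{\tau\lambda}\psi&\simeq O_F+2J\!\cdot\!\jf\,.\label{id:e}
\end{align}
\end{subequations}
The curvature terms in \eqref{id:b} and \eqref{id:d} will be needed at order $\kappa^4$. Those in \eqref{id:c} will not, and are omitted.

\emph{Transverse traceless gravitons.} The linear vertex is
\[
-\tfrac\kappa2h_{\mu\nu}\bigl(D_\mu\varphi\!\cdot\!D_\nu\varphi+F_{\mu\rho}F_{\nu\rho}+\tfrac12\bar\psi\gamma_\mu D_\nu\psi\bigr)\,.
\]
We vary it with respect to the matter fields and use $D_\mu F_{\mu\nu}=J_\nu$. For polarization $\epsilon_{\mu\nu}$, with a factor $\kappa$ removed, the sources are
\begin{equation}
\begin{gathered}
\mathcal A_u=\epsilon_{\mu\nu}D_\mu D_\nu\varphi\,,\qquad\mathcal B_u=0\,,\qquad\eta=-\tfrac12\epsilon_{\mu\nu}\gamma_\mu D_\nu\psi\,,\qquad\bar\eta=\tfrac12\epsilon_{\mu\nu}D_\nu\bar\psi\gamma_\mu\,,\\
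\mathcal A_\rho=\epsilon_{\mu\nu}D_\mu F_{\nu\rho}+\tfrac12\epsilon_{\rho\mu}j_{\psi\mu}\,,\qquad\mathcal B_\rho=\epsilon_{\rho\mu}E_\mu\,,\qquad E_\mu=F_{\mu\lambda}n_\lambda\,.
\end{gathered}
\end{equation}
The polarization sum gives $P$. With $\gamma^\perp_\mu=\theta_{\mu\nu}\gamma_\nu$, it satisfies
\begin{equation}\label{eq:P}
\langle P_{\mu\nu,\rho\sigma}\rangle=\tfrac59\bigl(\delta_{\mu(\rho}\delta_{\sigma)\nu}-\tfrac14\delta_{\mu\nu}\delta_{\rho\sigma}\bigr)\,,\qquad
P_{\mu\nu,\mu\sigma}=\tfrac53\theta_{\nu\sigma}\,,\qquad
P_{\mu\nu,\rho\sigma}\gamma_\mu\gamma_\rho=\tfrac53\theta_{\nu\sigma}-\tfrac56\gamma^\perp_{\nu\sigma}\,.
\end{equation}
The scalar term of \eqref{eq:master} is therefore
\begin{equation}\label{eq:TTs}
\langle\mathcal A_u^2\rangle=\tfrac59\bigl[(D_{(\mu}D_{\nu)}\varphi)^2-\tfrac14U_i^2\bigr]\simeq\tfrac5{12}U_i^2+\tfrac59J\!\cdot\!\jp+\tfrac5{12}Q-\tfrac59R_{\mu\nu}D_\mu\varphi\!\cdot\!D_\nu\varphi\,.
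\end{equation}
For the vectors let $N_\mu=n\!\cdot\!D\,E_\mu$. This vector is transverse, with $\langle N\rangle=-\frac14J$ and $\langle N^2\rangle=\frac1{24}(J^2+3\mathcal C)$. The four vector terms are
\begin{equation}\label{eq:TTv}
\begin{split}
\langle\mathcal A_\rho^2\rangle&=\tfrac59\bigl(\tfrac32\mathcal C-\tfrac14J^2-\tfrac34J\!\cdot\!\jf+\tfrac9{16}\jf^2\bigr)\,,\\
4\langle\mathcal A_\rho\,n\!\cdot\!D\,\mathcal B_\rho\rangle&=\tfrac{10}3\langle(\jf-J-N)\!\cdot\!N\rangle=\tfrac{25}{36}J^2-\tfrac5{12}\mathcal C-\tfrac56J\!\cdot\!\jf\,,\\
\langle\mathcal B_\rho[D^2-4(n\!\cdot\!D)^2]\mathcal B_\rho\rangle&\simeq\tfrac53\langle4N^2-(D_\mu E_\nu)^2\rangle=\tfrac5{18}J^2\,,\\
-\langle\mathcal BX\mathcal B\rangle&=-\tfrac53\langle E^A_\mu E^B_\mu\,K^A\!\cdot\!K^B+E^A_\rho F^{AB}_{\rho\sigma}E^B_\sigma\rangle=\tfrac5{12}(\mathcal T-Q)\,.
\end{split}
\end{equation}
By \eqref{id:c} their sum is $\frac54(J-\frac12\jf)^2-\frac5{12}Q$.

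The derivative part of the fermion term in \eqref{eq:master} contains
\begin{equation}
P_{\mu\nu,\rho\sigma}\gamma_\mu(2\s nn_\alpha-\gamma_\alpha)\gamma_\rho
=\tfrac56\bigl(\gamma^\perp_{\nu\alpha\sigma}+\s nn_\alpha\gamma^\perp_{\nu\sigma}\bigr)+\tfrac23\theta_{\nu\sigma}\gamma^\perp_\alpha-\tfrac16\bigl(\theta_{\nu\alpha}\gamma^\perp_\sigma+\theta_{\alpha\sigma}\gamma^\perp_\nu\bigr)-\tfrac53\theta_{\nu\sigma}\s nn_\alpha\,.
\end{equation}
This averages to zero. The two terms in the first bracket give $\pm\frac14\gamma_{\nu\alpha\sigma}$. The other three structures give $\frac1{24}$ times $13x+y$, $2x+14y$ and $5x-y$, where $x=\delta_{\nu\sigma}\gamma_\alpha$ and $y=\delta_{\nu\alpha}\gamma_\sigma+\delta_{\alpha\sigma}\gamma_\nu$, and they cancel with the coefficients shown. The mass part and the mixed term follow from \eqref{eq:P}, \eqref{id:d} and \eqref{id:e}:
\begin{equation}\label{eq:TTf}
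\begin{split}
\langle\bar\eta\tilde M\eta\rangle&=-\tfrac5{12}\bigl(D_\nu\bar\psi MD_\nu\psi+\tfrac14O_3\bigr)\simeq-\tfrac5{12}\bigl(U_iS_i-\tfrac34O_3+O_D+\tfrac12O_F-\tfrac12RS\bigr)\,,\\
2\langle\bar\eta\s nv\mathcal B\rangle&=-\tfrac5{12}D_\nu\bar\psi\bigl(\gamma_\lambda F_{\nu\lambda}-\tfrac12\gamma_{\nu\tau\lambda}F_{\tau\lambda}\bigr)\psi\simeq\tfrac56J\!\cdot\!\jf+\tfrac5{24}O_F\,.
\end{split}
\end{equation}
In the sum of \eqref{eq:TTs}, \eqref{eq:TTv} and \eqref{eq:TTf} the operators $Q$, $\mathcal T$ and $O_F$ cancel, leaving
\begin{equation}\label{eq:TT}
\dot\L_h\simeq\kappa^2\Bigl[\tfrac5{12}V_iU_i+\tfrac5{16}O_3-\tfrac5{12}O_D+\tfrac59J\!\cdot\!\jp+\tfrac54\bigl(J-\tfrac12\jf\bigr)^2+\tfrac56J\!\cdot\!\jf
-\tfrac59R_{\mu\nu}D_\mu\varphi\!\cdot\!D_\nu\varphi+\tfrac5{24}RS\Bigr].
\end{equation}

\emph{The conformal mode.} It couples to matter through $\frac12e^{2\sigma}(D\varphi)^2+e^{4\sigma}V+e^\sigma S$. With $\sigma=\zeta s$, the Einstein-Hilbert term gives $\frac12s(-\nabla^2+\frac R3)s$. The mixing terms are
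\begin{equation}
(\sigma D_\mu u-u\,\partial_\mu\sigma)\!\cdot\!D_\mu\varphi+\sigma\bigl(3V_iu_i+2a\!\cdot\!\jp+\bar\chi M\psi\bigr)\,.
\end{equation}
The first is absorbed in the connection $D_\mu s=\partial_\mu s-\zeta u\!\cdot\!D_\mu\varphi$, $D_\mu u\to D_\mu u+\zeta sD_\mu\varphi$. The bosonic loops are then given by \eqref{eq:hk}, with
\begin{equation}
\begin{gathered}
X_{su}=3\zeta V_i\,,\qquad X_{sa}=2\zeta\jp\,,\qquad\delta X_{uu}=-\zeta^2D_\mu\varphi_iD_\mu\varphi_j\,,\qquad X_{ss}=\tfrac R3+\zeta^2\bigl[(D\varphi)^2+16V+S\bigr]\,,\\
\Omega_{us}=-\Omega_{su}^T=\zeta F^A_{\mu\nu}K^A\,,\qquad\delta\Omega_{uu}=-\zeta^2(D_\mu\varphi_iD_\nu\varphi_j-D_\nu\varphi_iD_\mu\varphi_j)\,.
\end{gathered}
\end{equation}
At order $\zeta^2$ the $X$ terms give $9V_i^2+3\jp^2-V_{ij}D\varphi_i\!\cdot\!D\varphi_j+\frac R6(D\varphi)^2$, and $-V_{ij}D\varphi_i\!\cdot\!D\varphi_j\simeq V_iU_i$. The $\Omega$ terms give $\frac13Z-\frac16Q\simeq\frac13J\!\cdot\!\jp$. By \eqref{eq:eom}, $X_{ss}-\frac R6\simeq-\frac12\kappa^2V$.

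The loops with a fermion line follow from the last two terms of \eqref{eq:master}, with $\eta=\zeta M\psi$ and $\mathcal B_u=2\zeta\,n\!\cdot\!D\varphi$. They give $\zeta^2\bar\psi M(\tilde M-\frac12\s D)M\psi\simeq\zeta^2(\frac32O_3-\frac12O_D)$ and $\zeta^2O_D$. Altogether,
\begin{equation}\label{eq:sigma}
\dot\L_\sigma\simeq-\tfrac{\kappa^2}{24}\Bigl[9V_i^2+V_iU_i+3\jp^2+\tfrac13J\!\cdot\!\jp+\tfrac32O_3+\tfrac12O_D+\tfrac R6(D\varphi)^2\Bigr]+\tfrac18\kappa^4V^2+\dots\,,
\end{equation}
where the dots stand for terms quadratic in the curvature or in $(D\varphi)^2$.

\emph{Higher orders in $\kappa$.} Assign weight $2$ to the curvature and to $V$ and its derivatives. Assign weight $1$ to $D_\mu$, $D\varphi$, $F$, $M$, $M_i$, $K$ and the generators, and weight $\frac12$ to $\psi$. The Lagrangian \eqref{eq:L} has weight $2$, and by the usual power counting every one-loop divergence has weight $4$. Its power of $\kappa$, which is even, is thus the sum over its factors of dimension minus weight. This difference is $2$ for $V$, it is $1$ for $V_i$, $D\varphi$, $F$ and $\psi$, and it is not positive for any other factor.

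Eliminate the Ricci tensor with Einstein's equation. A term of order $\kappa^4$ or higher with at most three factors $D\varphi$, $F$ or $\psi$ must then contain $V$ or $V_i$. The result is covariant under changes of the field basis, and under parity combined with conjugation of the couplings. Parity excludes $VF\tilde F$, $V\bar\psi\gamma_5M\psi$ and $V_iD_\mu\varphi_i\,\bar\psi\gamma_\mu\gamma_5\psi$. This leaves
\begin{equation}
\kappa^4V^2\,,\qquad\kappa^4V(D\varphi)^2\,,\qquad\kappa^4VS\,,\qquad\kappa^4VF^2\,.
\end{equation}
By the same counting, the only possible term of order $\kappa^2$ with a Weyl tensor is $\kappa^2C_{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$. We collect this term, $\kappa^4VF^2$, and the terms of order $\kappa^4$ or higher with at least four factors $D\varphi$, $F$ or $\psi$ in a remainder $\mathcal R$.

The three coefficients we need depend only on the numbers of fields. They can be found from free massive fields with a constant term in $V$, keeping terms at most bilinear in the matter background. In a term that is already bilinear, the metric may be taken to be a sphere with $R=\kappa^2V$. There are three contributions.

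(i) Since $\det e^{\kappa h}=1$, the potential enters the gravitational determinants only through $X_{ss}$. Apart from the term $\frac18\kappa^4V^2$ in \eqref{eq:sigma}, these determinants and the massless matter loops give curvature-squared terms. Up to the Gauss-Bonnet density, such terms combine $R^2$ with the square of the traceless Ricci tensor, and the latter belongs to $\mathcal R$. The sum is therefore $(\rho-\frac18)R^2+\frac18\kappa^4V^2$, where $\rho R^2$ is the total on an Einstein space.

For pure gravity on an Einstein space with $R=4\Lambda$, Christensen and Duff \cite{CD} found, in our normalization, $\dot\L=\frac{53}{45}R_{\mu\nu\rho\sigma}^2-\frac{58}5\Lambda^2$. There $R_{\mu\nu\rho\sigma}^2$ is the Gauss-Bonnet density. By \eqref{eq:hk}, a scalar, a Majorana fermion and a vector with its ghosts add $\frac1{80}R^2$, $-\frac1{240}R^2$ and $-\frac1{60}R^2$. Thus
\begin{equation}\label{eq:rho}
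\rho=\tfrac1{240}\bigl(3N_s-N_f-4N_v-174\bigr)\,.
\end{equation}
With $R=\kappa^2\Theta/4$, this contribution is $\rho\kappa^4V^2+(\frac\rho2-\frac1{16})\kappa^4V[(D\varphi)^2+S]$.

(ii) The curvature terms displayed in \eqref{eq:TT} and \eqref{eq:sigma} give $\kappa^2R\,[-(\frac5{36}+\frac1{144})(D\varphi)^2+\frac5{24}S]$. These loops contain no others. The bosonic $\sigma$ loops were computed in curved space. The expression $\mathcal A_u^2$ already has dimension six, and $\bar\eta\eta$ has dimension five, which leaves no room for an explicit curvature.

(iii) The tadpole of $h$ does not vanish on the sphere. Its vertex is
\[
\kappa^2h_{\mu\rho}h_{\rho\nu}\bigl(\tfrac14D_\mu\varphi\!\cdot\!D_\nu\varphi+\tfrac1{16}\bar\psi\gamma_\mu D_\nu\psi\bigr)\,,
\]
plus a spin connection term whose expectation value is a vector and vanishes by symmetry. On the unit sphere the kinetic operator $-\nabla^2+\frac R6$ of $h$ has eigenvalues $l(l+3)$, $l\geq2$, with multiplicities $\frac56(l-1)(l+4)(2l+3)$ \cite{Rubin}. The logarithmic part of the trace of its inverse is $-\frac{20}3\sum_ll^{-1}\to-\frac{20}3\,8\pi^2I$. Dividing by the volume $8\pi^2/3$ and restoring $R=12$ gives $\langle h_{\mu\rho}h_{\rho\nu}\rangle=-\frac5{12}R\,g_{\mu\nu}I$. The tadpole therefore contributes $\kappa^2R\,[\frac5{24}(D\varphi)^2-\frac5{48}S]$.

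Contributions (ii) and (iii) add up to $\kappa^4V[\frac1{16}(D\varphi)^2+\frac5{48}S]$. Combining this with (i), \eqref{eq:W}, \eqref{eq:TT} and \eqref{eq:sigma}, we obtain the main result:
\begin{equation}\label{eq:main}
\boxed{\begin{aligned}
\dot\L\simeq{}&\kappa^2\Bigl[-\tfrac1{24}W\Theta+\tfrac38V_iS_i+\tfrac14O_3-\tfrac7{16}O_D+\tfrac53\jp^2+\tfrac{21}8\jp\!\cdot\!\jf+\tfrac{55}{48}\jf^2\Bigr]\\
&+\kappa^4V\Bigl[\rho\bigl(V+\tfrac12(D\varphi)^2+\tfrac12S\bigr)+\tfrac1{24}S\Bigr]+\mathcal R\,.
\end{aligned}}
\end{equation}
Here $W$ is given by \eqref{eq:W} and $\rho$ by \eqref{eq:rho}. The terms $V_i^2$ have cancelled between $h$ and $\sigma$.

\emph{Masses and couplings.} Let $W_0$ be the value of $W$ at the point about which the scalars are expanded. We follow the usual convention of keeping $-\frac16W_0R$ as a running of Newton's constant, $(\kappa^2)^{\displaystyle\cdot}=-\frac1{12}\kappa^4W_0$, and replace $W$ by $\hat W=W-W_0$ in \eqref{eq:main}. This choice fixes the unit of mass and drops out of dimensionless quantities.

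Consider a flat vacuum, $V=V_i=0$, in unitary gauge. Only $O_3$ and $\jp^2$ contribute to \eqref{eq:main} at quadratic order in the fields, and there $\jp=m_V^2A$ with $m_V^2$ the vector mass matrix. The masses of scalars, fermions and vectors therefore run according to
\begin{equation}\label{eq:masses}
(m_\varphi^2)^{\displaystyle\cdot}=0\,,\qquad(m_\psi^2)^{\displaystyle\cdot}=\kappa^2m_\psi^4\,,\qquad(m_V^2)^{\displaystyle\cdot}=\tfrac{10}3\kappa^2m_V^4\,.
\end{equation}

Next write $\cM=m+Y_i\varphi_i$, where $\varphi_i$ is a physical scalar of mass $m_i$. An integration by parts reduces the three-point part of $O_D$ to $-\varphi_i\bar\psi(M\tilde MM_i-M\tilde M_iM)\psi$, evaluated at the vacuum. Adding the terms from $O_3$, $V_iS_i$ and $\hat WS$ gives
\begin{equation}\label{eq:Y}
\dot Y_i=\kappa^2\Bigl[\tfrac{15}{16}\bigl(mm^\dagger Y_i+Y_im^\dagger m\bigr)-\tfrac38mY_i^\dagger m+\tfrac38m_i^2Y_i-\tfrac1{24}W_i\,m\Bigr],
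\end{equation}
with no sum over $i$. Take $m=\mathrm{diag}(m_a)$ with $m_a\geq0$. The graviton loops, which give all terms but the last, multiply the real and imaginary parts of $(Y_i)_{ab}$ by
\begin{equation}\label{eq:pos}
\kappa^2\Bigl[\tfrac{15}{16}(m_a^2+m_b^2)\mp\tfrac38m_am_b+\tfrac38m_i^2\Bigr].
\end{equation}
In a stable vacuum this is positive unless all three particles are massless. The last term of \eqref{eq:Y} comes from matter loops. It can have either sign, and it affects only the real diagonal entries.

A constant $V_0$ in the potential is a cosmological constant $\Lambda=\kappa^2V_0/4$. We use $(D\varphi)^2\simeq-\varphi_iU_i$ in the terms of \eqref{eq:main} that contain $V_0$. The coefficient $\rho$ then cancels from the quartic and Yukawa couplings, and in every theory
\begin{equation}\label{eq:Lambda}
\dot Y_i\big|_\Lambda=\tfrac16\kappa^2\Lambda\,Y_i\,,\qquad\dot\lambda_{ijkl}\big|_\Lambda=0\,.
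\end{equation}

For one scalar and one Dirac fermion, $M=m_\psi+g\varphi$, the operator $O_D$ vanishes, $\rho=-\frac{173}{240}$ and $W=V''+2M^2$. Equation \eqref{eq:main} contains $\frac12z(\varphi)(\partial\varphi)^2$ with $z=\rho\kappa^4V-\frac1{12}\kappa^2\hat W$. This is equivalent to $-\frac12U\int_0^\varphi z$, so for a canonically normalized scalar
\begin{equation}
\begin{split}
\dot V&=-\tfrac16\kappa^2\hat WV+\rho\kappa^4V^2-\tfrac12V'\!\int_0^\varphi\!z\,,\\
\dot M&=\kappa^2\bigl(\tfrac12M^3+\tfrac38gV'-\tfrac1{24}\hat WM\bigr)+\bigl(\tfrac\rho2+\tfrac1{24}\bigr)\kappa^4VM-\tfrac12g\!\int_0^\varphi\!z\,.
\end{split}
\end{equation}
For $V=V_0+\frac12m_\varphi^2\varphi^2+\frac\lambda{4!}\varphi^4$ one has $\hat W=4gm_\psi\varphi+(\frac\lambda2+2g^2)\varphi^2$. The gauge independent replacement of \eqref{eq:RS} is then
\begin{equation}\label{eq:model}
16\pi^2\beta_g=\kappa^2\bigl(\tfrac43m_\psi^2+\tfrac38m_\varphi^2+\tfrac16\Lambda\bigr)g\,,\qquad
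16\pi^2\beta_\lambda=-\kappa^2m_\varphi^2\bigl(\tfrac56\lambda+\tfrac{10}3g^2\bigr)-\tfrac{173}{60}\kappa^4m_\varphi^4\,.
\end{equation}
The $\kappa^4$ term refers to the basis in which the four-derivative scalar operator in $\mathcal R$ is $(\partial\varphi)^4$.

\emph{The Standard Model.} Let $x=H^\dagger H$ and $V=V_0+m^2x+\lambda_Hx^2$, and let $g_1$, $g_2$ be the hypercharge and weak couplings. Then $\rho=-\frac{17}{16}$ and $\hat W=wx$, where
\begin{equation}
w=12\lambda_H+2\Tr\bigl(3Y_u^\dagger Y_u+3Y_d^\dagger Y_d+Y_e^\dagger Y_e\bigr)-\tfrac92g_2^2-\tfrac32g_1^2\,.
\end{equation}
The scalar equation of motion gives $(D\varphi)^2\simeq\nabla^2x-2m^2x-4\lambda_Hx^2-S$. Together with the $SU(2)$ Fierz identity it implies
\begin{equation}
\begin{gathered}
\Theta\simeq\nabla^2x+4V_0+2m^2x\,,\qquad V_iS_i=(m^2+2\lambda_Hx)S\,,\\
\jp^2\simeq g_1^2|H^\dagger DH|^2+\tfrac14(g_1^2+3g_2^2)\,x\nabla^2x-\tfrac12g_2^2\,x\,(2m^2x+4\lambda_Hx^2+S)\,.
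\end{gathered}
\end{equation}
Inserting these in \eqref{eq:main} brings it to the Warsaw basis \cite{Warsaw}. For the renormalizable couplings we find
\begin{equation}\label{eq:SM}
\dot\lambda_H=-\kappa^2m^2\bigl(\tfrac1{12}w+\tfrac53g_2^2\bigr)\,,\qquad
\dot Y_f=\kappa^2\bigl(\tfrac38m^2+\tfrac16\Lambda\bigr)Y_f\,,\qquad
(m^2)^{\displaystyle\cdot}=-\bigl(\tfrac23w+\tfrac{17}4\kappa^2m^2\bigr)\Lambda\,,
\end{equation}
where $\Lambda=\kappa^2V_0/4$ refers to $H=0$. With the Lorentzian sign conventions of \cite{Warsaw}, the dimension-six coefficients receive at order $\kappa^2$
\begin{equation}\label{eq:SMEFT}
\begin{aligned}
\dot C_H&=\tfrac{10}3\kappa^2g_2^2\lambda_H\,,&\dot C_{H\Box}&=\kappa^2\bigl(\tfrac5{12}g_1^2+\tfrac54g_2^2-\tfrac1{24}w\bigr)\,,\\
\dot C_{HD}&=\tfrac53\kappa^2g_1^2\,,\qquad&\dot C_{fH}&=\kappa^2\bigl(\tfrac56g_2^2-\tfrac34\lambda_H-\tfrac12Y_fY_f^\dagger\bigr)Y_f\,.
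\end{aligned}
\end{equation}
The remaining terms $O_D$, $\jp\!\cdot\!\jf$ and $\jf^2$ of \eqref{eq:main} are products of currents. They renormalize only the operator classes $\psi^2H^2D$ and $\psi^4$.

\section{Discussion}

Equation \eqref{eq:main} shows that gravity does contribute to the running of essential matter couplings. The parameters in \eqref{eq:masses} and \eqref{eq:Y} are the poles and on-shell three-point vertices of the renormalized Lagrangian, and no local field redefinition changes them. The redefinition used in \cite{GM1} trades the Yukawa divergence for one of the form $\varphi\bar\psi\s D\psi$, which leaves the on-shell vertex as it was. The individual equations \eqref{eq:SM} and \eqref{eq:SMEFT} are gauge independent but refer to a basis. In the broken vacuum they combine to reproduce the running of $m_t/m_W$ and $m_Z/m_W$ implied by \eqref{eq:masses}.

The two conclusions of \cite{RS} are modified as follows. First, the absence of a mass correction holds in every gauge for scalars, as a consequence of the cancellation of $V_i^2$, but fails for fermions and vectors. For the fermion, the difference comes from the self-energy terms proportional to $m_\psi p^2$ and $p^2\s p$, which contribute on shell. Second, the correction to $\beta_g/g$ in \eqref{eq:model} is positive when $\Lambda\geq0$ and the masses are real and not both zero. Gravity then produces neither asymptotic freedom nor a fixed point of $g$. A negative correction requires $\Lambda<-8m_\psi^2-\frac94m_\varphi^2$.

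Several parts of the calculation can be compared with earlier work. The de Donder self-energy of \cite{GM1}, put on shell, gives the fermion entry of \eqref{eq:masses}. The fermion scattering amplitude of \cite{GM3} has a divergence proportional to $\frac32m_\psi^2+\frac38m_\varphi^2$ at the scalar pole and no contact term. This agrees with \eqref{eq:pos} and with the absence of $S_iS_i$ from \eqref{eq:main}. The further term $-\frac16m_\psi^2$ in \eqref{eq:model} comes from a closed fermion loop that mixes $\varphi$ with the graviton, which is not among the diagrams of \cite{GM3}.

For $\beta_\lambda$ we agree with \cite{GM2} that only reducible diagrams contribute at order $\kappa^2\lambda$. The coefficient quoted there corresponds to $-1$ in place of our $-\frac56$. Our value is easily checked: the term $-\frac\lambda{12}\varphi^2R$ in \eqref{eq:W} contributes $-\frac16\kappa^2\lambda(\frac s2+m_\varphi^2)$ in the $s$ channel, and likewise in the other two, with $s+t+u=4m_\varphi^2$. Finally, the cancellation of $Q$, $\mathcal T$ and $O_F$ is in line with the helicity selection rule of \cite{Baratella}. The massless four-point terms of \eqref{eq:main} cover the same ground as that paper. We make no claim of novelty for them and have not compared them coefficient by coefficient.

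Our result is limited to one loop, and we have not computed $\mathcal R$. It gives the flow at the point where non-minimal and higher-dimensional couplings vanish. At order $\kappa^2$, a coupling $\xi\varphi^2R$ is equivalent to matter operators of dimension six. Equation \eqref{eq:main} then supplies the inhomogeneous term that must be added to their flat-space renormalization group equations \cite{ABS}. As emphasized in \cite{ADE}, none of this describes a power-law running with energy. For the top quark the effect has the size $\kappa^2m_t^2/16\pi^2\approx10^{-34}$, so it can matter only for masses or curvatures much closer to the Planck scale.

\end{document}
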